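\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem1}[Thm]{Remark}
\newenvironment{Rem}{\begin{Rem1}\rm}{\end{Rem1}}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\md}{\mathrm{mod}\,}
\newcommand{\stmod}{\underline{\mathrm{mod}}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\stHom}{\underline{\mathrm{Hom}}}
\newcommand{\add}{\mathrm{add}\,}
\newcommand{\proj}{\mathrm{proj}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}

\title[Lifting simple-minded systems]{Simple-minded systems, idempotents and
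lifting for representation-finite self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Koenig and Liu proved that every simple-minded system over a
representation-finite self-injective algebra comes from the simple modules
of a derived equivalent algebra. A short proof of their theorem is given,
by induction on the number of simple modules. It uses no classification of
these algebras, of their configurations or of their stable equivalences,
and it does not distinguish between standard and non-standard algebras.
\end{abstract}

\maketitle

\section{Introduction}
A derived equivalence between self-injective algebras leaves two traces of
the simple modules. In the derived category their images form a
Nakayama-stable {\it simple-minded collection} (smc), and by work of Rickard
and Al-Nofayee every such collection arises in this way. In the stable
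category their images form a {\it simple-minded system} (sms) in the sense
of \cite{KL}. An sms, however, is given without any second algebra, and this
leads to the following question.

\smallskip
{\it The liftability problem:} Does every sms come from a Nakayama-stable smc?
\smallskip

Chan, Koenig and Liu \cite{CKL} answered it for finite representation type.
The purpose of this article is to give a simpler proof of their answer.
Throughout, algebras are finite dimensional over an algebraically closed
field $k$ and have no simple blocks.

\smallskip
{\bf Theorem A (\ref{lifting}):} {\it Let $A$ be representation-finite and
self-injective, and let $\cS$ be an sms of $A$. Then there is a standard
derived equivalence from a self-injective algebra $B$ to $A$ whose induced
stable equivalence sends the simple $B$-modules onto $\cS$.}
\medskip

The main result of \cite{CKL}, which is called Theorem B there too, follows
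formally.

\smallskip
{\bf Theorem B (\ref{bijections}):} {\it For such an algebra $A$, both
natural maps
\[
\mathrm{StMAlg}(A)\longrightarrow \mathrm{sms}(A)/\mathrm{StPic}(A)
\longleftarrow \mathrm{smc}(A)/\mathrm{DPic}(A)
\]
are bijective.}
\medskip

The proof has two steps. Both are carried out for weakly simple-minded
systems (wsms's), a class that contains the sms's and is easier to
recognise. Call two systems $\cS$ and $\cS'$ {\it adjacent} if $\cS$ and
$\tau^a\Omega^b\cS'$ have a common member for some $a,b\in\Z$.

\smallskip
{\bf Theorem C (\ref{adjacent}):} {\it An indecomposable
representation-finite self-injective algebra has a wsms that is adjacent to
all its wsms's.}
\medskip

{\bf Theorem D (\ref{reduction}):} {\it Suppose that a wsms $\cS$ of a
self-injective algebra $A$ contains a Nakayama-stable set $\cR$ of simple
modules. Let $e$ be the idempotent belonging to the remaining simple modules.
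Then $e(\cS\setminus\cR)$ is a wsms of $eAe$, and if it lifts, then so does
$\cS$.}
\medskip

By Theorem D and induction, liftability passes from a wsms to any adjacent
one. By Theorem C, it passes in two steps from the simple modules to every
wsms.
\medskip

The proof in \cite{CKL} takes a different route. It identifies sms's with
configurations and obtains $B$ from the classification of
representation-finite self-injective algebras \cite{R2,R3,R4,BLR}. It then
applies Asashiba's derived equivalence classification \cite{As1} and his
computation of stable Picard groups \cite{As2}. Further arguments are needed
for the type $(D_{3m},s/3,1)$, following Dugas \cite{Du}, and for non-standard
algebras. Li and Liu \cite{LL} later filled a gap in \cite{As2} and lifted all
stable equivalences in the non-standard case. None of these results is used
here.

The earlier work closest to this article is that of Hu and Xi \cite{HX}.
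Without the derived equivalence classification, they lift every stable
equivalence of Morita type between representation-finite algebras. The plan
of our induction is theirs: find one common simple module by means of $\tau$
and $\Omega$, and then pass to $eAe$. Their theorem starts from a second
algebra and a stable equivalence of Morita type, so it applies to an sms only
after these have been constructed by other means. Here the induction is run
on the system itself, and it produces the algebra and the equivalence.

Theorem D is a concrete instance of the reduction theory of Coelho Sim\~oes
and Pauksztello \cite{CP} and of Jin \cite{J2}; for the passage to
$\stmod eAe$ see also Zhang \cite{Zh}. The Nakayama-stability of wsms's is
due to Jin \cite{J1}. Direct proofs of both statements are included. What
this article adds is the deduction of Theorem A by reduction, together with a
proof of Theorem C that needs no description of configurations.

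The results quoted without proof are Theorems \ref{tools} and \ref{cover},
besides standard Auslander-Reiten (AR) theory. The only one specific to
representation-finite self-injective algebras is Riedtmann's theorem
\cite{R1} that the stable category is covered by the mesh category of a
Dynkin diagram. The only case distinction is by the letters $A$, $D$, $E$, in
the proof of Theorem C. We do not reprove the results of \cite{CKL} on
mutation, or on lifting stable equivalences not assumed to be of Morita type.
\medskip

Section 2 fixes the terminology and collects the general tools. Theorem C is
proved in Section 3 and Theorem D in Section 4; these two sections are
independent of each other. Section 5 deduces Theorems A and B.
\bigskip

\section{Statement of the problem, and general tools}
Let $A$ be self-injective. Modules are finitely generated left modules,
objects are considered up to isomorphism, and $D=\Hom_k(-,k)$. We write
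$\cS_A$ for the set of simple $A$-modules, $D^b(A)$ for $D^b(\md A)$, and
$\nu=\nu_A=D\Hom_A(-,A)$ for the Nakayama functor. The stable category
$\stmod A$ is triangulated with $[1]=\Omega^{-1}$. It has AR-translation
$\tau=\nu\Omega^2$ and Serre functor $\sigma=\tau[1]$, so that
$\nu=\sigma[1]$. Its indecomposable objects are identified with the
indecomposable non-projective modules.

\begin{Def}\label{sms} {\rm(\cite{KL})}
Let $\cT$ be a $k$-linear Hom-finite Krull-Schmidt triangulated category and
$\cS$ a set of indecomposable objects of $\cT$. Put
\[
f_\cS(M)=\sum_{X\in\cS}\dim\Hom_\cT(M,X).
\]
Then $\cS$ is a weakly simple-minded system (wsms) if
\begin{enumerate}
\item (orthogonality) $f_\cS(X)=1$ for all $X\in\cS$;
\item (weak generation) $f_\cS(M)\geq 1$ for all $M\neq 0$.
\end{enumerate}
It is a simple-minded system (sms) if (1) holds and $\cT$ is the closure of
$\cS$ under extensions and direct summands. A wsms or sms of $A$ is one of
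$\stmod A$.
\end{Def}

Condition (1) says that the members of $\cS$ have endomorphism ring $k$ and
that there are no non-zero maps between different members. An sms is a wsms,
since for an sms $f_\cS(M)=0$ implies $\Hom_\cT(M,M)=0$. If $M$ is
indecomposable non-projective and $S$ is simple, then
\begin{equation}\label{simple}
\stHom_A(M,S)=\Hom_A(M,S),\qquad \stHom_A(S,M)=\Hom_A(S,M).
\end{equation}
Indeed, a non-zero map $M\to S$ factoring through a projective would make $M$
surject onto the projective cover of $S$; the second equality is dual. In
particular, $\cS_A$ is an sms.

\begin{Def}\label{smc} {\rm(Compare \cite{KY,CKL})}
A finite set $\bS$ of objects of $D^b(A)$ is a simple-minded collection (smc)
if it generates $D^b(A)$ as a thick subcategory and, for $X,Y\in\bS$ and
$i\leq 0$,
\[
\Hom(X,Y[i])=\begin{cases} k & \text{if } X=Y \text{ and } i=0,\\
0 & \text{otherwise.}\end{cases}
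\]
A set of objects is Nakayama-stable if $\nu$ permutes it.
\end{Def}

Recall that a derived equivalence is {\it standard} if it is given by a
two-sided tilting complex. A {\it stable equivalence of Morita type} (StM) is
a functor $M\otimes_B-:\stmod B\to\stmod A$, where ${}_AM_B$ and ${}_BN_A$ are
bimodules, projective on either side, such that $M\otimes_BN$ and
$N\otimes_AM$ are the direct sums of $A$ and of $B$, respectively, with
projective bimodules.

\begin{Thm}\label{tools}
Let $A$ and $B$ be self-injective.
\begin{enumerate}
\item {\rm(Rickard \cite{Ri1,Ri2})} The inclusion of $\md A$ in $D^b(A)$
induces a triangle equivalence $\stmod A\simeq D^b(A)/K^b(\proj A)$. Write
$\eta_A:D^b(A)\to\stmod A$ for the quotient functor. A standard derived
equivalence $\Phi:D^b(B)\to D^b(A)$ commutes with the Nakayama functors and
induces a StM $\overline\Phi$ with $\overline\Phi\eta_B\simeq\eta_A\Phi$.
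\item {\rm(Al-Nofayee \cite{Al}, with \cite[Corollary 3.5]{Ri2}; see also
\cite{Ri3,KY})} Every Nakayama-stable smc of $D^b(A)$ has the form
$\Phi(\cS_{A'})$ for a basic self-injective algebra $A'$ and a standard
derived equivalence $\Phi:D^b(A')\to D^b(A)$.
\item {\rm(Linckelmann \cite{Lin}; for decomposable algebras see \cite{Liu}
and \cite[Section 3]{HX})} A StM that sends $\cS_B$ onto $\cS_A$ is induced by
a Morita equivalence.
\item {\rm(Miyachi \cite[Theorem 3.2]{Mi})} For an idempotent $e\in A$, the
functor $X\mapsto eX$ identifies $D^b(eAe)$ with the Verdier quotient of
$D^b(A)$ by the complexes whose cohomology is annihilated by $e$.
\end{enumerate}
\end{Thm}

The algebra $A'$ in (2) again has no simple block, because $\Phi$ matches the
blocks and their stable categories.

We call a wsms $\cS$ of $A$ {\it liftable} if $\cS=\eta_A(\bS)$ for some
Nakayama-stable smc $\bS$. For example, $\cS_A$ is liftable. By Theorem
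\ref{tools}(1), the equivalences $\overline\Phi$ preserve and reflect
liftability. This applies to $\Omega$ and $\tau$, which are induced by $[-1]$
and $\nu[-2]$.

\begin{Lem}\label{stable} {\rm(Jin \cite{J1})}
Let $\cT$ be as in Definition \ref{sms}, with a Serre functor $\sigma$. Then
$\sigma[1]$ permutes every wsms $\cS$ of $\cT$. In particular, every wsms of
$A$ is Nakayama-stable.
\end{Lem}
\begin{proof}
We have
\[
D\Hom(X[1],Y)\simeq\Hom(Y,\sigma X[1])\simeq\Hom(\sigma^{-1}Y[-1],X).
\]
By weak generation, for each $X\in\cS$ this space is non-zero for some
$Y\in\cS$, and for each $Y\in\cS$ it is non-zero for some $X\in\cS$. So it is
enough to show that a non-zero map $g:Y\to\sigma X[1]$ with $X,Y\in\cS$ is
invertible. Complete $g$ to a triangle $\sigma X\to N\to Y\to\sigma X[1]$.
For $Z\in\cS$ there is an exact sequence, with $\Hom$ omitted,
\[
(Z,Y[-1])\xrightarrow{\ u\ }(Z,\sigma X)\longrightarrow (Z,N)\longrightarrow
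(Z,Y)\xrightarrow{\ v\ }(Z,\sigma X[1]).
\]
The map $v$ is injective, since its source is $0$ or $k\cdot\mathrm{id}_Y$.
The target of $u$ is dual to $\Hom(X,Z)$, so it is zero for $Z\neq X$ and
one-dimensional for $Z=X$. In the latter case $u\neq 0$, because $g[-1]\neq0$
and the Serre pairing is non-degenerate. Hence $u$ is surjective and
$\Hom(Z,N)=0$. By Serre duality $f_\cS(\sigma^{-1}N)=0$, so $N=0$.
\end{proof}
\bigskip

\section{Sms's and the stable AR-quiver}
In this section we prove Theorem C.

\begin{Thm}\label{adjacent}
Let $A$ be indecomposable, representation-finite and self-injective. Then
there is a wsms $\cS_0$ of $A$ that is adjacent to every wsms of $A$.
\end{Thm}

{\it Strategy of proof.} In tree classes $A_n$ and $D_n$, additivity of
$f_\cS$ on meshes forces every wsms to meet one fixed boundary $\tau$-orbit,
up to $\Omega$. So any wsms can serve as $\cS_0$. In tree class $E_n$ we write
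down a wsms that meets all $\tau$-orbits.

\subsection{Proof of Theorem \ref{adjacent}}
Let $\Delta$ be a Dynkin diagram of type $A$, $D$ or $E$ with Coxeter number
$h$. Colour its vertices alternately even and odd. The translation quiver
$\Z\Delta$ has the vertices $(i,t)$, where $i\in\Delta$ and $t\in\Z$ has the
parity of $i$. There is an arrow $(i,t)\to(j,t+1)$ whenever $i$ and $j$ are
neighbours, and $\tau(i,t)=(i,t-2)$. We call $i$ the {\it row} and $t$ the
{\it height} of $(i,t)$. An automorphism of $\Z\Delta$ permutes the rows and
preserves differences of heights. It therefore has the form
$(i,t)\mapsto(\varphi(i),t+c)$ with $\varphi\in\mathrm{Aut}(\Delta)$ and
$c\in\Z$. For vertices $x,y$, let $d(x,y)$ be the dimension of the space of
morphisms from $x$ to $y$ in the mesh category $k(\Z\Delta)$.

\begin{Thm}\label{cover}
\begin{enumerate}
\item {\rm(Riedtmann \cite{R1}; see also \cite[Section 3.1]{BG})} For $A$ as
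in Theorem \ref{adjacent}, the stable AR-quiver is $\Z\Delta/\Pi$ for a Dynkin
diagram $\Delta$, the tree class, and a group $\Pi$ of automorphisms of
$\Z\Delta$. The projection $\pi:\Z\Delta\to\Z\Delta/\Pi$ is a covering of
translation quivers, and for every vertex $x$ and every indecomposable $Y$ in
$\stmod A$,
\[
\dim\stHom_A(\pi x,Y)=\sum_{\pi y=Y}d(x,y).
\]
\item {\rm(\cite{Ha}; for the last formula see \cite{MY})} The category
$D^b(k\Delta)$, for any orientation of $\Delta$, has AR-quiver $\Z\Delta$, and
its category of indecomposable objects is equivalent to $k(\Z\Delta)$. It has
the Serre functor $\sigma=\tau[1]$, and $[2]=\tau^{-h}$ on objects.
\end{enumerate}
\end{Thm}

Part (1) holds for standard and non-standard algebras alike; radical square
zero is the case $\Delta=A_1$. It gives $f_\cS(\pi x)=f_{\pi^{-1}\cS}(x)$, and
hence
\begin{equation}\label{updown}
\cS \text{ is a wsms of } A\iff \pi^{-1}\cS\text{ is a wsms of }D^b(k\Delta).
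\end{equation}
By (2), the shift $[1]$ raises heights by $h$, and $\sigma$ raises them by
$h-2$. Arrows raise heights by $1$, and $d(x,y)=d(y,\sigma x)$. Thus
\begin{equation}\label{window}
d(x,y)\neq0,\ x\neq y\quad\Longrightarrow\quad
1\leq \mathrm{height}(y)-\mathrm{height}(x)\leq h-2.
\end{equation}
\smallskip

{\it Tree classes $A_n$ and $D_n$.}
\smallskip

Number the vertices of $A_n$ consecutively. Number those of $D_n$ ($n\geq4$)
so that $1,\ldots,n-2$ form a path, with $n-1$ and $n$ attached to $n-2$. Let
$1$ be even. The vertices of $\Z D_n$ in rows $n-1$ and $n$ are called {\it
fork vertices}.

\begin{Lem}\label{fork}
No wsms $\cC$ of $D^b(kD_n)$ consists of fork vertices only.
\end{Lem}
\begin{proof}
The function $d(x,-)$ is additive on all meshes except those ending in $x$
and in $x[1]$. In the range \eqref{window} it is therefore computed from
$d(x,x)=1$ by the recursion
\[
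d(x,(i,t))=\sum_{j\text{ neighbour of }i}d(x,(j,t-1))\;-\;d(x,(i,t-2)).
\]
This gives two well-known facts (compare \cite[Proposition 2.1]{R3}).

(a) The support of $d((1,0),-)$ consists of $(j,j-1)$ and $(j,2n-3-j)$ for
$1\leq j\leq n-2$, and of the two fork vertices of height $n-2$.

(b) Let $\{p,q\}=\{n-1,n\}$ and $x=(p,t)$. Up to height $t+3$, the function
$d(x,-)$ is $1$ at $x$, $(n-2,t+1)$, $(q,t+2)$, $(n-3,t+2)$, $(n-2,t+3)$ and
zero elsewhere. So it is also $1$ at $(p,t+4)$.

Suppose that $\cC$ consists of fork vertices. By (a) and weak generation at
$(1,0)$, $(1,2)$, $(1,4)$, it contains vertices $x_0,x_1,x_2$ of heights
$n-2$, $n$, $n+2$. By (b) and orthogonality, $x_0$ and $x_1$ lie in the same
row, and so do $x_1$ and $x_2$. But then $d(x_0,x_2)=1$ by (b), a
contradiction.
\end{proof}

Let $\cS$ be a wsms of $A$. Call a vertex $x$ {\it marked} if
$\pi x\in\cS\cup\sigma^{-1}\cS$, and write $f(x)=f_\cS(\pi x)$. Then $f\geq1$
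everywhere. At marked vertices $f=1$, by orthogonality and because
$\stHom(\sigma^{-1}X,Y)\simeq D\stHom(Y,X)$.

The function $f$ is additive on every mesh whose two ends are unmarked. To see
this, let $L\to E\to N\to L[1]=\sigma N$ be the corresponding AR-triangle in
$\stmod A$, and let $X\in\cS$. As $X$ is neither $L$ nor $L[1]$, all maps
$L\to X$ factor through $E$ and all maps $L[1]\to X$ factor through $E[1]$.
Therefore
\[
0\to\stHom(N,X)\to\stHom(E,X)\to\stHom(L,X)\to0
\]
is exact.

Choose a marked vertex $(i,t)$ with $i$ minimal. In tree class $D_n$ we have
$i\leq n-2$, by \eqref{updown} and Lemma \ref{fork}. Put $f(0,s)=0$. In both
tree classes, additivity in the rows $1\leq j<i$ then reads
\[
f(j+1,s+1)-f(j,s)=f(j,s+2)-f(j-1,s+1).
\]
If $i\geq2$, applying this for $j=i-1,\ldots,1$ yields
\[
1=f(i,t)=f(i-1,t-1)+f(1,t+i-1)\geq2,
\]
which is absurd. So $i=1$. Since $\sigma=\tau\Omega^{-1}$, this shows that
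every wsms contains a module of the form $\tau^a\Omega^b\pi(1,0)$. Hence any
two wsms's are adjacent, and we may take $\cS_0=\cS_A$.
\medskip

{\it Tree classes $E_6$, $E_7$ and $E_8$.}
\smallskip

Here $m=h-1$ is one of the primes $11$, $17$, $29$. Put
\[
\cC=\{(i,t)\in\Z\Delta\mid m\text{ divides }t\}.
\]
As $m$ is odd, $\cC$ meets every row. It is orthogonal by \eqref{window}. For
any vertex $x$, some path from $x$ to $\sigma x$ is non-zero in
$k(\Z\Delta)$. This path runs through $m$ consecutive heights, so it contains
a vertex $y\in\cC$, and $d(x,y)\neq0$. Thus $\cC$ is a wsms of $D^b(k\Delta)$.

We claim that $\cC$ is $\Pi$-stable. Let $g\in\Pi$ raise heights by $c$, and
suppose that $m\nmid c$. Since $\mathrm{Aut}(\Delta)$ has order at most two,
$g^2=\tau^{-c}$. The wsms $\pi^{-1}\cS_A$ is stable under $g^2$. By Lemma
\ref{stable} it is also stable under $\sigma[1]=\tau^{-m}$. As $m$ is prime,
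it is stable under $\tau$; that is, $\tau$ permutes the simple $A$-modules.
The formula $\mathrm{Ext}^1_A(S,T)\simeq D\stHom(T,\tau S)$ now shows that
exactly one arrow starts, and exactly one ends, at each vertex of the quiver
of $A$. So $A$ is a Nakayama algebra, and the middle terms of its
AR-sequences have at most two indecomposable summands. This is impossible,
because $\Delta$ has a vertex with three neighbours. Hence $m\mid c$, which
proves the claim.

By \eqref{updown}, $\cS_0=\pi\cC$ is a wsms of $A$. It meets every
$\tau$-orbit, so it is adjacent to every wsms. The proof of Theorem
\ref{adjacent} is complete. \qed

\begin{Rem}
The divisibility $m\mid c$ is the known fact that algebras of tree class $E_n$
have integral frequency; see \cite{BLR,As1}. It has been proved here in order
to stay independent of the classification.
\end{Rem}
\bigskip

\section{Sms's and idempotents}
In this section we prove Theorem D. The algebra $A$ is basic and
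self-injective, of any representation type. Let $\cR$ be a proper
Nakayama-stable subset of $\cS_A$. Choose an idempotent $e$ such that $\cR$ is
the set of simple modules annihilated by $e$, and put $C=eAe$. We also write
$e$ for the exact functor $M\mapsto eM$.

\begin{Thm}\label{reduction}
The algebra $C$ is self-injective and has no simple block. If $\cS$ is a wsms
of $A$ containing $\cR$, then:
\begin{enumerate}
\item $e(\cS\setminus\cR)$ is a wsms of $C$.
\item If $e(\cS\setminus\cR)$ is liftable, then so is $\cS$.
\end{enumerate}
\end{Thm}

{\it Strategy of proof.} For $X\in\cS\setminus\cR$, a lift of $eX$ to $D^b(C)$
is obtained from $eX$ by forming two cones with perfect complexes. We form the
same two cones with $X$ in $D^b(A)$, and adjoin $\cR$ to the resulting objects.

\subsection{Proof of Theorem \ref{reduction}}
Since $\nu$ permutes the simple modules outside $\cR$, it permutes their
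projective covers. So $Ae\simeq\nu(Ae)=D(eA)$. Applying $e$ gives
$C\simeq DC$, and $C$ is self-injective. An indecomposable summand $P$ of $Ae$
is not simple, and neither its top nor its socle is in $\cR$. Hence $eP$ is
not simple, and $C$ has no simple block.

Let $\cP=K^b(\add Ae)\subseteq D^b(A)$. The functor $e$ restricts to an
equivalence $\cP\to K^b(\proj C)$. For $P\in\cP$ and $Z\in D^b(A)$ it induces
isomorphisms
\begin{equation}\label{perfect}
\Hom(P,Z)\simeq\Hom(eP,eZ),\qquad\Hom(Z,P)\simeq\Hom(eZ,eP).
\end{equation}
It suffices to check this for $P=Ae\simeq D(eA)$ and all $Z$. Then both terms
of the first map are $eH^0(Z)$, and both terms of the second are $D(eH^0(Z))$.
In particular, for a module $M$ we have naturally
\begin{equation}\label{nakayama}
e\nu_AM=D\Hom_A(M,Ae)\simeq D\Hom_C(eM,C)=\nu_C(eM).
\end{equation}
All these functors are exact, so $e\nu_A\simeq\nu_Ce$ on $D^b(A)$ as well.

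As in \cite{J2}, consider the full subcategory
\[
\cZ=\{Z\in D^b(A)\mid\Hom(Z,S[i])=0=\Hom(S,Z[i])\text{ for all }
S\in\cR,\ i\leq0\}.
\]
It is stable under $\nu_A$. By \eqref{perfect}, there are no non-zero maps in
either direction between objects of $\cP$ and shifts of members of $\cR$.
Consequently, if a morphism $Z\to Z'$ has its cone in $\cP$, then $Z\in\cZ$ if
and only if $Z'\in\cZ$.

\begin{Lem}\label{faithful}
For $Z,Z'\in\cZ$ and $i\leq0$, the functor $e$ induces an isomorphism
$\Hom(Z,Z'[i])\simeq\Hom(eZ,eZ'[i])$.
\end{Lem}
\begin{proof}
In $D^-(\md A)$, complete the counit of adjunction to a triangle
\[
Ae\otimes^{\mathbf L}_CeZ\longrightarrow Z\longrightarrow K\longrightarrow .
\]
By adjunction it suffices to show that $\Hom(K,Z'[j])=0$ for $j\leq1$.

Since $eK=0$, all composition factors of the cohomology of $K$ are in $\cR$.
For $S\in\cR$, the first term of the triangle has no non-zero map to any shift
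of $S$. As $Z\in\cZ$, it follows that $\Hom(K,S[l])=0$ for $l\leq0$. If the
highest non-zero cohomology of $K$ lies in degree $r$, then there is a
non-zero map $K\to S[-r]$ with $S\in\cR$. So $r\leq-1$.

Since $Z'$ is bounded, $\Hom(K,Z'[j])$ does not change when the cohomology of
$K$ in sufficiently low degrees is truncated away. The truncated complex is a
finite iterated extension of objects $S[l]$ with $S\in\cR$ and $l\geq1$. For
these, $\Hom(S[l],Z'[j])=0$ when $j\leq1$, because $Z'\in\cZ$.
\end{proof}

{\it Proof of (1).} Let $\cM=\cZ\cap\md A$. It consists of the modules whose
top and socle have no summand in $\cR$, and it contains $\add Ae$. By Lemma
\ref{faithful}, the functor $e:\cM\to\md C$ is fully faithful. It is also
dense: a $C$-module $N$ is the image of the quotient of $Ae\otimes_CN$ by its
largest submodule annihilated by $e$.

The projective cover of a module in $\cM$ lies in $\add Ae$. So a map in $\cM$
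factors through a projective $A$-module if and only if it factors through
$\add Ae$, that is, if and only if its image under $e$ factors through a
projective $C$-module. Therefore
\[
\stHom_A(M,M')\simeq\stHom_C(eM,eM')\qquad(M,M'\in\cM).
\]
By orthogonality and \eqref{simple}, we have $\cS\setminus\cR\subseteq\cM$.
Modules in $\cM$ have no non-zero maps to members of $\cR$. It follows that
$f_{e(\cS\setminus\cR)}(eM)=f_\cS(M)$ for all $M\in\cM$, which gives (1).
\medskip

{\it Proof of (2).} Let $\bL$ be a Nakayama-stable smc of $D^b(C)$ with
$\eta_C(\bL)=e(\cS\setminus\cR)$. For $L\in\bL$, let $X$ be the unique member
of $\cS\setminus\cR$ with $\eta_C(L)\simeq eX$. This isomorphism in
$D^b(C)/K^b(\proj C)$ is represented by two morphisms $eX\leftarrow V\to L$
with perfect cones. So there are $P,Q\in\cP$ and triangles
\[
V\longrightarrow eX\xrightarrow{\ u\ }eP\longrightarrow V[1],\qquad
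eQ\xrightarrow{\ v\ }V\longrightarrow L\longrightarrow eQ[1].
\]
By \eqref{perfect}, $u$ lifts to a map $X\to P$. Complete it to a triangle
$\widetilde V\to X\to P\to\widetilde V[1]$, so that $e\widetilde V\simeq V$.
By \eqref{perfect} again, $v$ lifts to a map $Q\to\widetilde V$. Let
$\widetilde L$ be its cone. The maps $X\leftarrow\widetilde V\to\widetilde L$
have their cones in $\cP$, and $X\in\cZ$. Hence
\[
\widetilde L\in\cZ,\qquad e\widetilde L\simeq L,\qquad
\eta_A(\widetilde L)\simeq X.
\]

Put $\bS=\cR\cup\{\widetilde L\mid L\in\bL\}$. Then $\eta_A(\bS)=\cS$. The
conditions on morphisms in Definition \ref{smc} are clear for two members of
$\cR$. For a member of $\cR$ and an object $\widetilde L$ they hold by the
definition of $\cZ$, and for two objects $\widetilde L$, $\widetilde{L'}$ they
hold by Lemma \ref{faithful}. The thick subcategory generated by $\bS$
contains the kernel of $e$, which is generated by $\cR$, and its image
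generates $D^b(C)$. By Theorem \ref{tools}(4) it is all of $D^b(A)$. So $\bS$
is an smc.

Finally, let $L\in\bL$ and $L'=\nu_CL\in\bL$. The objects
$\nu_A\widetilde L$ and $\widetilde{L'}$ lie in $\cZ$, and by
\eqref{nakayama} they have isomorphic images under $e$. By Lemma
\ref{faithful} they are isomorphic. Thus $\bS$ is Nakayama-stable, and the
proof of Theorem \ref{reduction} is complete. \qed
\bigskip

\section{Sms's and derived equivalences}
We state the lifting theorem and derive its consequences; the induction that
proves it concludes the section.

\begin{Thm}\label{lifting}
Let $A$ be representation-finite and self-injective. Then every wsms $\cS$ of
$A$, and in particular every sms, is liftable. Hence
$\cS=\overline\Phi(\cS_B)$ for a self-injective algebra $B$ and a standard
derived equivalence $\Phi:D^b(B)\to D^b(A)$.
\end{Thm}

We use the notation of \cite{CKL}. Thus $\mathrm{sms}(A)$ is the set of sms's
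of $A$, and $\mathrm{smc}(A)$ is the set of Nakayama-stable smc's of $D^b(A)$.
The groups $\mathrm{StPic}(A)$ and $\mathrm{DPic}(A)$ acting on them consist
of the stable self-equivalences of Morita type and of the standard derived
self-equivalences, up to natural isomorphism. Finally, $\mathrm{StMAlg}(A)$ is
the set of Morita equivalence classes $[B]$ of algebras admitting a StM
$\phi:\stmod B\to\stmod A$.

Such an algebra $B$ is self-injective. Indeed, let ${}_AM_B$ and ${}_BN_A$
define $\phi$, and let $I$ be an injective $B$-module. Embed $M\otimes_BI$ in
a projective $A$-module $P$. Then $I$, being a summand of
$N\otimes_AM\otimes_BI$, embeds in the projective module $N\otimes_AP$, and so
is projective. It follows that $\phi$ is a triangle equivalence and that
$\phi(\cS_B)$ is an sms.

\begin{Thm}\label{bijections} {\rm(\cite[Theorem B]{CKL})}
Let $A$ be representation-finite and self-injective. Then the following maps
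are well-defined bijections:
\begin{align*}
\alpha&:\mathrm{StMAlg}(A)\to\mathrm{sms}(A)/\mathrm{StPic}(A),
&[B]&\mapsto[\phi(\cS_B)],\\
\beta&:\mathrm{smc}(A)/\mathrm{DPic}(A)\to\mathrm{sms}(A)/\mathrm{StPic}(A),
&[\bS]&\mapsto[\eta_A(\bS)].
\end{align*}
\end{Thm}
\begin{proof}
Apart from surjectivity, the argument is the formal one of
\cite[Section 2]{CKL}. Let $\phi$ and $\phi'$ be StM's from $B$ and $B'$ to
$A$. If $\mu$ is a Morita equivalence from $B$ to $B'$, then
$\phi'\overline\mu\phi^{-1}\in\mathrm{StPic}(A)$ sends $\phi(\cS_B)$ to
$\phi'(\cS_{B'})$. So $\alpha$ is well-defined. Conversely, if
$\rho\in\mathrm{StPic}(A)$ sends $\phi(\cS_B)$ to $\phi'(\cS_{B'})$, then
Theorem \ref{tools}(3), applied to $\phi'^{-1}\rho\phi$, gives $[B]=[B']$. So
$\alpha$ is injective.

By Theorem \ref{tools}(2), any $\bS\in\mathrm{smc}(A)$ has the form
$\Phi(\cS_B)$, and $\eta_A(\bS)=\overline\Phi(\cS_B)$ is an sms. By Theorem
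\ref{tools}(1), its orbit depends only on the orbit of $\bS$. So $\beta$ is
well-defined, and $\beta[\bS]=\alpha[B]$. Suppose that $\bS'=\Phi'(\cS_{B'})$
satisfies $\beta[\bS']=\beta[\bS]$. Since $\alpha$ is injective, there is a
Morita equivalence $\mu$ from $B$ to $B'$, and
$\Phi'\mu\Phi^{-1}\in\mathrm{DPic}(A)$ sends $\bS$ to $\bS'$. So $\beta$ is
injective.

By Theorem \ref{lifting}, $\beta$ is surjective. As $\beta[\bS]=\alpha[B]$, so
is $\alpha$.
\end{proof}

The following results of \cite{KL}, \cite{CKL} and \cite{HX} are recovered at
the same time.

\begin{Cor}
Let $A$ be representation-finite and self-injective.
\begin{enumerate}
\item Every wsms $\cS$ of $A$ is an sms, and $|\cS|=|\cS_A|$.
\item The algebra $B$ in Theorem \ref{lifting} is determined by $\cS$ up to
Morita equivalence.
\item Every StM $\phi:\stmod B'\to\stmod A$ is induced by a standard derived
equivalence.
\end{enumerate}
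\end{Cor}
\begin{proof}
(1) holds because $\cS=\overline\Phi(\cS_B)$ and derived equivalences preserve
the Grothendieck group. (2) follows from the injectivity of $\alpha$. For (3),
write $\phi(\cS_{B'})=\overline\Phi(\cS_B)$. By Theorem \ref{tools}(3),
$\overline\Phi^{-1}\phi$ is induced by a Morita equivalence $\mu$, and then
$\Phi\mu$ induces $\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{lifting}}
The second assertion follows from the first by Theorem \ref{tools}(1) and (2).
We prove the first by induction on $|\cS_A|$. A wsms of a product of two
algebras is a union of wsms's of the factors, and the union of their lifts is
a lift. So we may assume that $A$ is indecomposable.

{\it Claim: a wsms $\cS$ that is adjacent to a liftable wsms $\cS'$ is
liftable.}

Since $\tau$ and $\Omega$ preserve liftability, we may assume that
$\cS\cap\cS'\neq\emptyset$. Write $\cS'=\overline\Phi(\cS_B)$ with $B$ basic,
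using Theorem \ref{tools}(2). The algebra $B$ is self-injective and
representation-finite, and $|\cS_B|=|\cS_A|$. It suffices to lift the wsms
$\cS''=\overline\Phi^{-1}(\cS)$ of $B$.

The set $\cR=\cS''\cap\cS_B$ is non-empty, and it is Nakayama-stable by Lemma
\ref{stable}. If $\cR=\cS_B$, then $\cS''=\cS_B$, since a further member $X$
would satisfy $f_{\cS''}(X)\geq1+f_{\cS_B}(X)\geq2$. In this case $\cS''$ is
liftable; this also covers the start of the induction, $|\cS_B|=1$. Otherwise
let $e\in B$ be the idempotent attached to $\cR$ in Section 4. The
self-injective algebra $eBe$ has fewer simple modules than $A$. It is
representation-finite, since its module category embeds fully in $\md B$. By
Theorem \ref{reduction}(1) and induction, $e(\cS''\setminus\cR)$ is a liftable
wsms. By Theorem \ref{reduction}(2), $\cS''$ is liftable. This proves the
claim.

Now take $\cS_0$ as in Theorem \ref{adjacent}. It is adjacent to $\cS_A$, so it
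is liftable. Every wsms of $A$ is adjacent to $\cS_0$, and is therefore
liftable too. \qed
\bigskip

\end{document}
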